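\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\VN}{\textup{VN}}
\newcommand{\id}{\textup{id}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\br}[2]{[\![#1,#2]\!]}

\title[Generator MASAs are freely complemented]{Generator MASAs in $q$-deformed Gaussian algebras are freely complemented}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $q$-Gaussian and mixed $q$-Gaussian von Neumann algebras with $2\le n<\infty$ generators, for all values of the deformation parameters in $(-1,1)$. We show that suitable unitary conjugates of the generators are freely independent and jointly freely complemented. In particular every generator masa is a free product component. The radial subalgebra of a mixed $q$-Gaussian algebra is shown to be a masa, conjugate to the generator masas by an automorphism, which answers a question of Caspers, Skalski and Wasilewski. The same results hold for every free Gibbs law with an entire potential, without any convexity or smallness assumption.
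\end{abstract}

\subjclass[2020]{Primary: 46L10, Secondary: 46L54, 46L65}
\keywords{maximal abelian subalgebras; free complementation; $q$-Gaussian algebras; free transport}

\maketitle

\section{Introduction}

The purpose of this paper is to determine how the generator masas sit inside the $q$-deformed Gaussian von Neumann algebras of \cite{BS,BKS}. In the free group factor $\VN(\F_n)$ a generator masa is a component of a free product decomposition, and its singularity, Puk\'anszky invariant and maximal amenability can all be read off from this fact. For $q\neq0$ the generators are no longer free, and these properties have been recovered one at a time. Ricard \cite{Ricard} showed that a generator produces a masa, and singularity was proved in \cite{Wen} and \cite{BM}. Parekh, Shimada and Wen \cite{PSW} obtained maximal amenability for small $|q|$. Caspers, Skalski and Wasilewski \cite{CSW} showed that different generator masas are not unitarily conjugate. For mixed $q$-Gaussians the generators still produce masas \cite{SW}, and \cite{CSW} closes by asking whether the radial subalgebra, generated by the sum of the generators, is a masa, and whether it is isomorphic to a generator one.

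We show that the free product decomposition survives the deformation. If $X_1,\dots,X_n$, with $2\le n<\infty$, generate a (mixed) $q$-Gaussian algebra $M$, then there are unitaries $u_1,\dots,u_n\in M$ and a subfactor $M_0\cong M$ such that
\[
M=M_0*W^*(u_1X_1u_1^*)*\cdots*W^*(u_nX_nu_n^*).
\]
There is no restriction on the parameters in $(-1,1)$, and the $X_i$ may be replaced by any $n$ linearly independent real linear combinations of them. This gives all the properties listed above and answers both questions of \cite{CSW} positively. The proof uses only that the generators satisfy a Schwinger--Dyson equation with an entire potential. It therefore applies equally to the free Gibbs laws of multi-matrix models at any temperature.

The closest earlier results are perturbative. For $|q|$ small in terms of $n$, Guionnet and Shlyakhtenko \cite{GS} identified $M$ with $\VN(\F_n)$ by free transport. For potentials close to the quadratic one, the triangular transport of Jekel \cite{Jekel} shows that $W^*(X_1)$ is freely complemented. We neither assume nor prove that $M$ is a free group factor. Inside free group factors, new freely complemented subalgebras were found in \cite{BDH} and, very recently, in \cite{Sh1,Sh2}. At one point we use the isomorphism of the free group factors \cite{OAI} (see also \cite{Sh2}); Remark \ref{Rmk=Dependence} records what is independent of it.

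The idea of the proof is that every such model becomes perturbative after zooming in. Cut $X_1$ by the spectral projection $p$ of a short interval. The interaction of $pX_1$ with everything else, suitably rescaled, is a priori of order one. We show that for most intervals it tends to zero in operator norm. A transport argument then makes $pX_1$ exactly free from the rest, after a unitary conjugation. These local decompositions are finally assembled by an infinite product of automorphisms.

The paper is organised as follows. Section \ref{Sect=Gibbs} states the main theorem and checks its hypothesis for mixed $q$-Gaussians. Section \ref{Sect=Transport} contains the transport theorem, and Section \ref{Sect=Intervals} shows that it applies to enough spectral intervals. Section \ref{Sect=Proof} completes the proof and derives the consequences for masas.

\vspace{0.3cm}

\noindent{\bf Notation.} Von Neumann algebras have separable predual and come with a faithful normal tracial state $\tau$. We write $P^\circ=\ker\tau$ and $x^\circ=x-\tau(x)$. The normalised trace of a corner $pPp$ is $\tau_p$. An equality $P=P_1*P_2$ means that the subalgebras $P_1,P_2$ are free and generate $P$; we then call $P_1$ {\bf freely complemented}. For self-adjoint elements, $x\sim y$ denotes unitary conjugacy in the ambient algebra. Tensor squares carry the outer bimodule structure, and $(a\otimes b)\#c=acb$, $(a\otimes b)\#(c\otimes d)=ac\otimes db$.

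\section{Gibbs tuples and the main theorem}\label{Sect=Gibbs}

A power series $\sum_w c_wt_w$ in non-commuting self-adjoint indeterminates $t_1,\dots,t_n$ is {\bf entire} if $\sum_w|c_w|R^{|w|}<\infty$ for all $R>0$. The free difference quotients and the cyclic derivatives are given by $\partial_it_w=\sum_{w=uiv}t_u\otimes t_v$ and $\cD_it_w=\sum_{w=uiv}t_vt_u$.

\begin{dfn}
A tuple $(X_1,\dots,X_n)$ of self-adjoint elements of a tracial von Neumann algebra is a {\bf Gibbs tuple} if there is an entire series $V=V^*$ such that the elements $\xi_i=(\cD_iV)(X)$ satisfy
\begin{equation}\label{Eqn=SD}
\tau(\xi_iF(X))=(\tau\otimes\tau)((\partial_iF)(X))
\end{equation}
for all $i$ and all polynomials $F$.
\end{dfn}

By the chain rule, an invertible real linear change of variables takes Gibbs tuples to Gibbs tuples.

\begin{thm}\label{Thm=Main}
Let $n\geq2$ and let $M$ be generated by a Gibbs tuple $(X_1,\dots,X_n)$. Put $\widetilde M=M*W^*(Z_1)*\cdots*W^*(Z_n)$, where $Z_i$ has the same law as $X_i$. Then the following hold:
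\begin{enumerate}
\item\label{Item=Stable} There is an automorphism $\theta$ of $\widetilde M$ with $\theta(X_i)\sim Z_i$ for all $i$.
\item\label{Item=Absorb} $M$ is a ${\rm II}_1$ factor, and there is an isomorphism $\Theta:M\to\widetilde M$ with $\Theta(X_i)\sim X_i$ for all $i$.
\end{enumerate}
Consequently there are unitaries $u_i\in M$ and a subfactor $M_0\cong M$ such that
\[
M=M_0*W^*(u_1X_1u_1^*)*\cdots*W^*(u_nX_nu_n^*).
\]
\end{thm}

The last assertion follows by pulling back the defining decomposition of $\widetilde M$ through $\theta\circ\Theta$.

We now recall the mixed $q$-Gaussians. Let $Q=(q_{ij})$ be a real symmetric $n\times n$ matrix with $q:=\max|q_{ij}|<1$. For a word $w=a_1\cdots a_m$ in the letters $1,\dots,n$, put $q_j(w)=q_{ja_1}\cdots q_{ja_m}$. On the vector space with basis $(e_w)$, where $\Omega=e_\emptyset$, define
\[
\ell_je_w=e_{jw},\qquad \ell_j^*e_w=\sum_{w=ujv}q_j(u)e_{uv},\qquad X_j=\ell_j+\ell_j^*.
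\]
By \cite{BS} there is an inner product for which words of different lengths are orthogonal and $\ell_j$ is bounded with adjoint $\ell_j^*$. The vector $\Omega$ is a cyclic and separating trace vector for $\Gamma_Q=W^*(X_1,\dots,X_n)$. By \cite{Boz} the Gram matrix of the words of length $m$ is bounded below by $C^{-m}$, for a constant $C$. Constant matrices $Q$ give the $q$-Gaussian algebras.

The next proposition is due to Miyagawa and Speicher \cite{MS}, who indicate the extension to mixed parameters; see also \cite{Yang}. We include a short verification.

\begin{prop}\label{Prop=Gaussian}
The generators of $\Gamma_Q$ form a Gibbs tuple.
\end{prop}

\begin{proof}
On the linear span of the $e_w$ consider the operators
\[
\Gamma_je_w=q_j(w)e_w,\qquad R_ae_w=\sum_{w=uav}q_a(v)e_{uv},\qquad R_{a_1\cdots a_m}=R_{a_1}\cdots R_{a_m}.
\]
Let $\rho_w$ map $e_{uw}$ to $e_u$ and kill the words not ending in $w$. Directly from the definitions,
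\[
[R_a,X_j]=\delta_{aj}\Gamma_j,\qquad R_a\Gamma_j=q_{ja}\Gamma_jR_a,\qquad
[\rho_{iw},\ell_j^*]=\sum_{w=uv}q_j(iu)\Gamma_j\rho_{iujv}.
\]
Also $[\rho_{iw},\ell_j]e_v$ equals $\Omega$ if $jv=iw$, and is zero otherwise. Put $c(a_1\cdots a_m)=\prod_{k<l}q_{a_ka_l}$ and
\[
D_i=\sum_w(-1)^{|w|}c(iw)R_w\rho_{iw},
\]
which is a finite sum on each basis vector. In $[D_i,X_j]$ the term $\Gamma_jR_{uv}\rho_{iujv}$ arises twice, from $w=ujv$ and from $w=uv$. The two coefficients are
\[
-(-1)^{|uv|}c(iuv)\,q_j(iuv)\,q_j(u)\qquad\text{and}\qquad(-1)^{|uv|}c(iuv)\,q_j(iu)\,q_j(uv),
\]
and they cancel. As $R_w\Omega=0$ for $w\neq\emptyset$, we are left with $[D_i,X_j]=\delta_{ij}P_\Omega$, where $P_\Omega$ is the projection onto $\C\Omega$. Since $D_i\Omega=0$, it follows that
\[
\langle D_iF(X)\Omega,\Omega\rangle=(\tau\otimes\tau)((\partial_iF)(X)).
\]
The number $\langle D_ie_v,\Omega\rangle$ vanishes if $|v|$ is even, and is at most $q^{m(m+1)/2}(1-q)^{-m}$ in modulus if $|v|=2m+1$. By the bound on the Gram matrices, the functional $\langle D_i\,\cdot\,,\Omega\rangle$ is represented by a vector $\sum_va_ve_v$ with $\sum_v|a_v|R^{|v|}<\infty$ for all $R$.

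Let $W_v$ be the polynomial with $W_v(X)\Omega=e_v$. The recursion $e_{jv}=X_je_v-\ell_j^*e_v$ shows that $W_v$ has coefficients of $\ell^1$-norm at most $C_1^{|v|}$. Likewise $t_v$ has an expansion in the $W_u$ with coefficients of $\ell^1$-norm at most $C_1^{|v|}$. Hence \eqref{Eqn=SD} holds for some entire series $\xi_i$, and evaluation at $X$ is injective on entire series.

Equation \eqref{Eqn=SD} gives $\xi_i=\xi_i^*$ and $\sum_i[X_i,\xi_i]=0$ in $\Gamma_Q$. By injectivity these are identities of formal series. Thus $U=\sum_it_i\xi_i=\sum_i\xi_it_i$ is self-adjoint, and its coefficients are invariant under cyclic rotation. If $U_m$ is its part of degree $m$, then $V=\sum_mU_m/m$ satisfies $\cD_iV=\xi_i$.
\end{proof}

\section{Transport by unitary conjugation}\label{Sect=Transport}

In this section $(P,\tau)$ is generated by two von Neumann subalgebras $A$ and $N$. We use Voiculescu's liberation derivation \cite{Voi}. The argument is a version for unitary orbits of free transport \cite{GS}, in the infinitesimal form of \cite{DGS}. The perturbative analysis of Schwinger--Dyson equations on unitary groups goes back to \cite{CGM}.

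A {\bf reduced word} is a formal product $x_1\cdots x_l$ of letters taken alternately from $A^\circ$ and $N^\circ$. For $\lambda\geq3$, let $\cW_\lambda$ be the $\ell^1$-direct sum of $\C1$ and of the corresponding projective tensor products, with weight $\lambda^l$ in length $l$. This is a completion of the algebraic free product of $A$ and $N$. If $x,x'$ come from the same algebra, then
\[
wx\cdot x'w'=w(xx')^\circ w'+\tau(xx')ww'.
\]
Since $2\lambda^{-1}+\lambda^{-2}\le1$, induction on the length shows that $\cW_\lambda$ is a Banach $*$-algebra.

For a unitary $v\in P$, let $\pi_v:\cW_\lambda\to P$ be the $*$-homomorphism with $\pi_v(a)=vav^*$ for $a\in A$ and $\pi_v(n)=n$ for $n\in N$. Put $\sigma_v=\tau\circ\pi_v$. For $w$ of length $l$ we have
\begin{equation}\label{Eqn=Eval}
\|\pi_v(w)\|\le\lambda^{-l}\|w\|_\lambda,\qquad\|\pi_v(w)-\pi_{v'}(w)\|\le2l\lambda^{-l}\|v-v'\|\,\|w\|_\lambda.
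\end{equation}

Let $\delta$ be the derivation with $\delta a=1\otimes a-a\otimes1$ on $A$ and $\delta n=0$ on $N$. For a reduced word, $\delta w$ is the sum of the splittings $\text{prefix}\otimes\text{suffix}$ next to a letter from $A$. The sign is $+$ to the left of that letter and $-$ to its right. Therefore $\delta:\cW_\lambda\to\cW_{\lambda'}\widehat\otimes\cW_{\lambda'}$ has norm at most $C/(\lambda-\lambda')$ for $3\le\lambda'<\lambda\le10$.

Put $\nabla_HK=\delta K\#H$, so that $\nabla_Ha=[H,a]$. Put $\cD=m^{\rm op}\circ\delta$, where $m^{\rm op}(x\otimes y)=yx$. Every continuous trace $\sigma$ satisfies $\sigma(\nabla_HK)=\sigma(H\,\cD K)$, and $(\cD K)^*=-\cD(K^*)$. We write $U\equiv U'$ if $\cD U=\cD U'$. Commutators, scalars and single letters are $\equiv0$.

\begin{thm}\label{Thm=Transport}
Let $V=V^*\in\cW_{10}$ satisfy $\|\cD V\|_{10}\le1/4$. Suppose that
\begin{equation}\label{Eqn=LibSD}
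(\sigma_1\otimes\sigma_1)(\delta K)=\sigma_1(K\,\cD V),\qquad K\in\cW_{10}.
\end{equation}
Then $P=N*vAv^*$ for some unitary $v\in P$.
\end{thm}

For a unitary $v$ and $s\in[0,1]$, define
\begin{gather*}
\Delta_v=(\sigma_v\otimes\id+\id\otimes\sigma_v)\circ\delta,\qquad L_{v,s}H=\Delta_vH-sH\,\cD V,\\
\Phi_{v,s}(K)=(\sigma_v\otimes\sigma_v)(\delta K)-s\,\sigma_v(K\,\cD V).
\end{gather*}
By \eqref{Eqn=Eval}, $L_{v,s}$ is a bounded operator on $\cW_{10}$. We shall move $v$ so as to keep $\Phi_{v,s}=0$ while $s$ decreases from $1$ to $0$. This needs two lemmas.

\begin{lem}\label{Lem=Poisson}
There are elements $H(v,s)=-H(v,s)^*\in\cW_{10}$, bounded and Lipschitz in $(v,s)$, such that $L_{v,s}H(v,s)\equiv-V$.
\end{lem}

\begin{proof}
Call a reduced word cyclic if it has the form $a_1n_1\cdots a_kn_k$ with $k\geq1$. We first define a contraction $\Pi$ of $\cW_{10}$ with values in the closed span of the cyclic words and with $\Pi U\equiv U$. It kills the words of length at most one, fixes the cyclic words, and rotates the other words of even length by one step. On words of odd length at least three it is defined recursively by
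\[
\Pi(xwx')=\Pi((x'x)^\circ w)+\tau(x'x)\Pi(w).
\]

Let $w$ be cyclic of length $2k$, and let $w^{(i)}$ be its rotation by $i$ steps. Then $\cD w=\sum_{i=0}^{2k-1}(-1)^iw^{(i)}$, so $G_0w=\cD w/2k$ defines a contraction. In $(-1)^i\delta w^{(i)}$ exactly one splitting occurs at an end of the word. It is $1\otimes w^{(i)}$ for $i$ even and $w^{(i)}\otimes1$ for $i$ odd. In both cases it contributes $w^{(i)}+\sigma_v(w)\equiv w$ to $\Delta_v\cD w$. Hence
\[
\Delta_vG_0w\equiv w+E_vw,
\]
where $E_v$ collects the interior splittings. By \eqref{Eqn=Eval}, $\|E_v\|\le2\sum_{m\geq1}10^{-m}=2/9$, and $E_v$ is Lipschitz in $v$.

Put $G=G_0\Pi$ and $R_{v,s}U=-E_v\Pi U+s(GU)\cD V$. Then $L_{v,s}GU\equiv U-R_{v,s}U$ and $\|R_{v,s}\|\le2/9+1/4<1/2$. So $H=-G(1-R_{v,s})^{-1}V$ solves the equation. Finally $L_{v,s}(-H^*)\equiv(L_{v,s}H)^*$, so we may replace $H$ by $(H-H^*)/2$.
\end{proof}

\begin{lem}\label{Lem=Bracket}
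Put $\br HK=\nabla_HK-\nabla_KH-[H,K]$. For $H,K\in\cW_\lambda$ with $\lambda>3$,
\[
\Phi_{v,s}(\br HK)=\sigma_v(\nabla_HL_{v,s}K)-\sigma_v(\nabla_KL_{v,s}H).
\]
\end{lem}

\begin{proof}
We have
\[
\delta\nabla_HK-(\nabla_H\otimes\id+\id\otimes\nabla_H)\delta K=\delta K\#(\delta H+H\otimes1-1\otimes H),
\]
because both sides are derivations in $K$ that vanish on $N$ and agree on $A$. Apply $\sigma_v\otimes\sigma_v$ to get
\[
(\sigma_v\otimes\sigma_v)(\delta\nabla_HK)=\sigma_v(\nabla_H\Delta_vK)+(\sigma_v\otimes\sigma_v)\big(\delta K\#\delta H+H\,\delta K-\delta K\,H\big).
\]
The number $(\sigma_v\otimes\sigma_v)(\delta K\#\delta H)$ is symmetric in $H$ and $K$. After antisymmetrising, the last two terms give $(\sigma_v\otimes\sigma_v)(\delta[H,K])$. This proves the lemma for $s=0$. The terms containing $V$ are accounted for by $\nabla_{\br HK}=[\nabla_H,\nabla_K]$, which is again checked on $A$, together with $\nabla_KV\equiv K\,\cD V$.
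\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=Transport}]
On the unitary group of $P$, with its norm topology, solve
\[
\dot v_t=\pi_{v_t}(H_t)\,v_t,\qquad H_t=H(v_t,1-t),\qquad v_0=1.
\]
The vector field is bounded, Lipschitz and tangent to the unitary group, so there is a unique solution on $[0,1]$. Write $\sigma^t$, $L_t$, $\Phi_t$ for the objects attached to $(v_t,1-t)$. Then $\frac{d}{dt}\sigma^t(K)=\sigma^t(\nabla_{H_t}K)$. By the two lemmas,
\[
\begin{split}
\frac{d}{dt}\Phi_t(K)&=\sigma^t(\nabla_{H_t}L_tK)+\sigma^t(\nabla_KV)\\
&=\Phi_t(\br{H_t}{K})+\sigma^t\big(\nabla_K(L_tH_t+V)\big)=\Phi_t(\br{H_t}{K}).
\end{split}
\]
The functionals $\Phi_t$ are uniformly bounded on $\cW_4$. For $4\le\lambda'<\lambda\le9$ we have $\|\br{H_t}{K}\|_{\lambda'}\le C\|K\|_\lambda/(\lambda-\lambda')$. Suppose that $\Phi_{t_0}=0$. Iterating the integral form of the equation $m$ times, with steps $5/m$ in $\lambda$, gives
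\[
|\Phi_t(K)|\le C'\frac{(t-t_0)^m}{m!}\Big(\frac{Cm}{5}\Big)^m\|K\|_9.
\]
This tends to zero for $0\le t-t_0<5/(eC)$. Since $\Phi_0=0$ by \eqref{Eqn=LibSD}, we get $\Phi_1=0$ after finitely many steps.

Put $v=v_1$. We have shown that $(\sigma_v\otimes\sigma_v)\circ\delta=0$. For a cyclic word $w$, this expresses $\sigma_v(w)$ as a sum of products of traces of shorter non-empty reduced words. A reduced word of odd length at least three is, modulo commutators, a combination of shorter non-empty reduced words. By induction $\sigma_v$ vanishes on all non-empty reduced words. So $vAv^*$ and $N$ are free.

It remains to see that they generate $P$. The path $z_t=v_tv^*$ satisfies $z_1=1$ and $\dot z_t=\pi_{z_tv}(H_t)z_t$. With the elements $H_t$ now fixed, this equation can be solved inside the unitary group of $W^*(N,vAv^*)$. By uniqueness $z_0=v^*$ belongs to that algebra, and hence so does $A$.
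\end{proof}

\section{Free spectral intervals}\label{Sect=Intervals}

Let $M$ be generated by a Gibbs tuple. Single out one of its entries, called $X$, and let $Y$ denote the others. Write $A=W^*(X)$, let $\mu$ be the law of $X$, and let $\xi$ be the element attached to $X$ in \eqref{Eqn=SD}. The following facts are essentially in \cite{Voi}.

\begin{lem}\label{Lem=Basic}
We have the following:
\begin{enumerate}
\item\label{Item=AC} $\mu$ is absolutely continuous.
\item\label{Item=Lib} Let $\delta$ be the derivation of Section \ref{Sect=Transport} for the pair $A$, $W^*(Y)$. Then $(\tau\otimes\tau)(\delta K)=\tau([X,\xi]K)$ for all $K$ in their algebraic free product.
\item\label{Item=Position} If a projection $z\in W^*(Y)$ commutes with a projection $p\in A$, $p\neq0,1$, then $z\in\{0,1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Cauchy transform $g(\zeta)=\tau((\zeta-X)^{-1})$ satisfies $g(\zeta)^2=\tau(\xi(\zeta-X)^{-1})$ by \eqref{Eqn=SD}. Taking imaginary parts gives $|\operatorname{Re}g|\le\|\xi\|/2$. So $\operatorname{Re}g$ is bounded in $L^2$ on the horizontal lines of the upper half-plane, and the same holds for its Hilbert transform. Thus $\mu$ has a density in $L^2$.

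(2) For polynomials, apply \eqref{Eqn=SD} to $[K,X]$. Both sides are normal in each letter, so the identity extends.

(3) Take $K=pzp^\perp z^\perp$, whose value in $M$ is zero. Then (2) reads $\tau(pz)\tau(p^\perp z^\perp)=0$. Likewise $\tau(pz^\perp)\tau(p^\perp z)=0$. These two equations force $z=0$ or $z=1$.
\end{proof}

All intervals below lie in a fixed bounded neighbourhood of the spectrum of $X$ and satisfy $0<\mu(I)<1$. Their endpoints are irrelevant, as $\mu$ has no atoms. For such an interval put
\[
p=1_I(X),\qquad N_I=W^*(Y,\,p,\,(1-p)X).
\]
The corner $pMp$ is generated by $pN_Ip$ and $Ap$.

\begin{dfn}
The interval $I$ is {\bf free} if $pMp=pN_Ip*v(Ap)v^*$ for some unitary $v\in pMp$.
\end{dfn}

\begin{thm}\label{Thm=Intervals}
The following hold:
\begin{enumerate}
\item\label{Item=Cover} Every open set $O\subseteq\R$ contains, for every $\varepsilon>0$, finitely many disjoint free intervals of length less than $\varepsilon$ and of total measure at least $\mu(O)/4$.
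\item\label{Item=Reciprocal} There is a free interval with $\mu(I)=1/k$ for some integer $k\geq2$.
\end{enumerate}
\end{thm}

We prove this in the next two subsections. Constants $C$ depend only on the tuple and its potential.

\subsection{The potential in a corner}
We use the notation of Section \ref{Sect=Transport} for the pair $Ap$, $pN_Ip$ in $(pMp,\tau_p)$, with derivation $\delta_p$. When taking traces we identify words with their values under $\pi_1$.

Let $c$ be the midpoint of $I$. Write $X=X_I+b$, where $b=(X-c)p$ and $X_I\in N_I$. Let $\xi_I\in N_I$ be obtained by substituting $X_I$ for $X$ in the series for $\xi$, so that $\|\xi_I-\xi\|\le C|I|$. Define the self-adjoint elements
\[
x=\frac{b}{|I|}\in Ap,\qquad y=\frac{|I|}{\mu(I)}\,(p\xi_Ip)^\circ\in pN_Ip.
\]

\begin{lem}\label{Lem=Corner}
If $|I|$ is small enough, there is $V_I\in\cW_{10}$ such that $J=\cD V_I$ satisfies
\begin{equation}\label{Eqn=CornerSD}
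(\tau_p\otimes\tau_p)(\delta_pK)=\tau_p(JK),\qquad K\in\cW_{10},
\end{equation}
and
\begin{equation}\label{Eqn=Remainder}
J=[x,y]+r,\qquad\|r\|_{10}\le C|I|^2/\mu(I).
\end{equation}
Consequently there is $\varepsilon_0>0$ such that $I$ is free whenever
\[
\kappa(I):=\frac{|I|}{\mu(I)}\big(\operatorname{dist}(p\xi p,\C p)+|I|\big)\le\varepsilon_0.
\]
\end{lem}

\begin{proof}
For $K$ in the algebraic free product of $A$ and $W^*(Y)$, apply Lemma \ref{Lem=Basic} \eqref{Item=Lib} to $pKp$. The contributions of the two outer projections cancel, and we get
\[
(\tau\otimes\tau)(\delta K\#(p\otimes p))=\tau([X,\xi]\,pKp).
\]
The derivation $K\mapsto\delta K\#(p\otimes p)$ kills $W^*(Y)$, $p$ and $A(1-p)$, and it agrees with $\delta_p$ on $Ap$. By normality in each letter, \eqref{Eqn=CornerSD} therefore holds for any $J\in\cW_{10}$ whose value is $\mu(I)^{-1}[b,p\xi p]$.

Substitute $X=X_I+b$ in $V$ and expand. A term containing $b$ exactly $k\geq1$ times has the form $m_0bm_1\cdots bm_k$ with $m_l\in N_I$. Replace it by the word
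\[
b\,(pm_1p)\,b\cdots(pm_{k-1}p)\,b\,(pm_km_0p),
\]
and let $V_I$ be $\mu(I)^{-1}$ times the sum of these words. Since
\[
\cD(bn_1\cdots bn_k)=\sum_l[b,\,n_lb\cdots n_kbn_1\cdots bn_{l-1}],
\]
the value of $\cD V_I$ is $\mu(I)^{-1}[b,p\xi p]$. The terms with $k=1$ contribute $[x,y]$. As $V$ is entire, the terms with a given $k$ contribute at most $\mu(I)^{-1}(C|I|)^k$ to the norms of $V_I$ and $\cD V_I$. This proves \eqref{Eqn=Remainder}.

It follows that $\|J\|_{10}\le C\kappa(I)$; note also that $|I|^2\le\kappa(I)$. The value of $J$ is skew-adjoint. So replacing $V_I$ by its real part preserves \eqref{Eqn=CornerSD} and does not increase $\|J\|_{10}$. Theorem \ref{Thm=Transport} now applies when $\kappa(I)$ is small.
\end{proof}

Trivial estimates only show that $\kappa(I)$ stays bounded as $I$ shrinks to a typical point. To make it small we need an operator norm bound, which comes from the usual moment recursion for Schwinger--Dyson equations.

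\begin{lem}\label{Lem=Moments}
Let $J$ be as in Lemma \ref{Lem=Corner}, let $f\in Ap$, and put $u=Jf-f+\tau_p(f)$. For every projection $e\in pN_Ip$ the value of $eue$ satisfies
\[
\|eue\|^2\le C\,\|f\|\,\|u\|_{10}\,\tau_p(e).
\]
\end{lem}

\begin{proof}
Applying \eqref{Eqn=CornerSD} to $fK$ gives $\tau_p(uK)=(\tau_p\otimes\tau_p)(f\,\delta_pK)$. Put $w=eue$, $m_0=\tau_p(e)$ and $m_l=\tau_p(|w|^l)$ for $l\geq1$. Take $K=w^*(ww^*)^{k-1}$. We have $\delta_pw=e(\delta_pu)e$, and the values of $\delta_pu$ and $\delta_pu^*$ have projective norm at most $C\|u\|_{10}$. H\"older's inequality yields
\[
m_{2k}\le\beta\sum_{a+b=2k-2}m_am_b,\qquad\beta=C\|f\|\,\|u\|_{10}.
\]
Suppose that $m_{2a}\le m_0\vartheta^{2a}(a+1)^{-2}$ for all $a<k$. Since $m_{2a+1}^2\le m_{2a}m_{2a+2}$, we get $m_l\le4m_0\vartheta^l(l+1)^{-2}$ for all $l\le2k-2$. Hence
\[
m_{2k}\le C_0\beta m_0^2\vartheta^{2k-2}(k+1)^{-2}
\]
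with an absolute constant $C_0$. The induction therefore goes through for $\vartheta^2=C_0\beta m_0$, and $\|w\|=\lim m_{2k}^{1/2k}\le\vartheta$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm=Intervals}}
Let $I_k(t)$ be the dyadic interval of length $2^{-k}$ containing $t$, and let $\xi'=E_{A'\cap M}(\xi)$. The sum of the elements $1_I(X)\xi1_I(X)$ over the dyadic intervals of length $2^{-k}$ converges to $\xi'$ in $L^2(M)$. Let $k$ run through a suitable subsequence. By this convergence and Lebesgue differentiation, $\mu$-almost every $t$ has the following properties, where the index $k$ refers to the interval $I_k=I_k(t)$:
\begin{enumerate}
\item[(a)] $\mu(I_k)/|I_k|$ converges to a number in $(0,\infty)$;
\item[(b)] the law of $x_k$ converges weakly to Lebesgue measure $\nu$ on $[-\frac12,\frac12]$;
\item[(c)] $\|p_k\xi p_k-p_k\xi'\|_2\to0$, the norm being that of $\tau_{p_k}$.
\end{enumerate}
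Fix such a point $t$. By (a), $\beta:=1+\sup_k\|y_k\|$ is finite and $\|r_k\|_{10}\to0$.

\smallskip
\noindent{\it Step 1: $\|y_k\|_2\to0$.}
As $\xi'$ commutes with $X$, property (c) gives $\|[x_k,y_k]\|_2\to0$. So the value of $J_k$ tends to zero in $L^2$. Apply \eqref{Eqn=CornerSD} to the words $xy$, $xyxy$ and $x^2y^2$. Dropping the index $k$ and using $\tau_p(x)\to0$ and $\tau_p(y)=0$, we obtain in turn
\[
\tau_p(xy)\to0,\qquad\tau_p(xyxy)\to0,\qquad\tau_p(x^2y^2)-\tau_p(x^2)\tau_p(y^2)\to0.
\]
On the other hand $\tau_p(xyxy)-\tau_p(x^2y^2)\to0$, because $\|[x,y]\|_2\to0$. Since $\tau_p(x^2)\to1/12$, the claim follows.

\smallskip
\noindent{\it Step 2: for every interval $T\subseteq[-\frac14,\frac14]$ with $|T|\le1/(8\beta)$,}
\begin{equation}\label{Eqn=Paving}
\limsup_k\|1_T(x_k)\,y_k\,1_T(x_k)\|\le16\beta|T|.
\end{equation}
By Step 1 there are spectral projections $e_k$ of $y_k$ with $\tau_{p_k}(e_k)\to0$ and $\|y_k-e_ky_ke_k\|\to0$. Work in the $C^*$-algebraic ultraproduct of the corners along an arbitrary free ultrafilter. Let $x$, $y=eye$ and $e$ be the classes of $(x_k)$, $(y_k)$ and $(e_k)$.

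For a continuous function $f$ on $[-\frac12,\frac12]$ put $F(f)=ef(x)e$, and let $s$ denote the coordinate function. Lemma \ref{Lem=Moments} and \eqref{Eqn=Remainder} give
\[
e\big([x,y]f(x)-f(x)+\nu(f)\big)e=0.
\]
With $\Lambda=e-F(s)y$, this reads
\begin{equation}\label{Eqn=Resolvent}
\Lambda F(f)+yF(sf)=\nu(f)e.
\end{equation}
Taking $f=1$ shows that $F(s)$ commutes with $y$. So $\Lambda$ is self-adjoint and commutes with both of them. For $f\geq0$, apply \eqref{Eqn=Resolvent} to $f$ and to $sf$ to get
\[
0\le(\Lambda+xy)^*f(x)(\Lambda+xy)=\nu(f)\Lambda+\nu(sf)y.
\]
Letting $f$ concentrate at $\pm\frac12$ gives $|y|\le2\Lambda$. Then $e=\Lambda+F(s)y\le\Lambda+|y|/2\le2\Lambda$. Consequently
\[
\Lambda+s_0y\geq e/4\qquad\text{for }|s_0|\le\tfrac14.
\]

Now let $s_0$ be the midpoint of $T$, and choose $f$ with $1_T\le f\le1$ supported in $[s_0-|T|,s_0+|T|]$. By \eqref{Eqn=Resolvent},
\[
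(\Lambda+s_0y)F(f)=\nu(f)e-yF((s-s_0)f),
\]
and $\|F((s-s_0)f)\|\le|T|\,\|F(f)\|$. Hence $\|F(f)\|\le8|T|+4\beta|T|\,\|F(f)\|$, and so $\|F(f)\|\le16|T|$. Finally
\[
\|1_T(x_k)y_k1_T(x_k)\|\le\beta\|e_kf(x_k)e_k\|+o(1),
\]
which proves \eqref{Eqn=Paving}.

\smallskip
\noindent{\it Step 3: conclusion.}
Let $T_k\subset I_k$ correspond to $T$ under the affine rescaling. Let $I'\subseteq T_k$ be any interval with $|I'|\geq|T_k|/2$, and let $p'=1_{I'}(X)$. By the definition of $y_k$,
\[
\operatorname{dist}(p'\xi p',\C p')\le\frac{\mu(I_k)}{|I_k|}\,\|1_T(x_k)y_k1_T(x_k)\|+C|I_k|.
\]
By (b), the ratio of $\mu(I')/|I'|$ to $\mu(I_k)/|I_k|$ tends to $1$, uniformly in $I'$. Thus $\kappa(I')\le16\beta|T|+o(1)$. If $|T|$ is small enough, Lemma \ref{Lem=Corner} shows that all these intervals $I'$ are free for large $k$.

The measures of these intervals fill a range containing $[\frac23\mu(T_k),\mu(T_k)]$. For large $k$ this range contains the reciprocal of an integer, which proves \eqref{Item=Reciprocal}.

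For \eqref{Item=Cover}, tile $[-\frac14,\frac14]$ by finitely many small intervals $T$. We see that for almost every $t$ and all large $k$, the middle half of $I_k(t)$ is tiled by free intervals and has measure at least $\mu(I_k(t))/3$. For large $k$, the dyadic intervals of length $2^{-k}$ that have this property and lie in $O$ have total measure at least $\frac34\mu(O)$. Their middle halves provide the required family. \qed

\section{The free product decomposition}\label{Sect=Proof}

We use three standard facts.

\begin{enumerate}
\item[(F1)] If $P_1$ is diffuse, then $P_1'\cap(P_1*P_2)\subseteq P_1$ \cite{Popa}. Hence $P_1*P_2$ is a ${\rm II}_1$ factor if moreover $P_2\neq\C$.
\item[(F2)] Let $P$ and $P'$ contain a common ${\rm II}_1$ subfactor $K$, and let $e\in K$ be a non-zero projection. An isomorphism $ePe\to eP'e$ that is the identity on $eKe$ extends to an isomorphism $P\to P'$ that is the identity on $K$. Indeed, take partial isometries $w_i\in K$ with $w_i^*w_i\le e$ and $\sum w_iw_i^*=1$, and apply the isomorphism to the entries $w_i^*xw_j$.
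\item[(F3)] Let $e$ be a minimal projection of a unital copy of $M_m(\C)$ in $P_1$. Then
\[
e(P_1*P_2)e=eP_1e*e(M_m(\C)*P_2)e.
\]
The last algebra is $\VN(\F_{m^2r})$ if $P_2=\VN(\F_r)$. It is $\VN(\F_6)$ if $m=3$ and $P_2=\C^3$ with the uniform trace. See \cite{Dykema}, in particular Theorem 1.2 there.
\end{enumerate}

\subsection{Proof of Theorem \ref{Thm=Main} part \eqref{Item=Stable}}
Keep the notation of Section \ref{Sect=Intervals}. Let $Z$ have law $\mu$, and put $B=W^*(Z)$ and $P=M*B$. A free interval allows us to exchange a piece of $X$ with the corresponding piece of $Z$.

\begin{lem}\label{Lem=Exchange}
Let $I$ be a free interval, $p=1_I(X)$ and $p'=1_I(Z)$. There is an automorphism $\alpha_I$ of $P$ that fixes $Y$, $p$, $p'$, $(1-p)X$ and $(1-p')Z$, and satisfies
\[
\alpha_I(pX)=w_IZw_I^*
\]
for a partial isometry $w_I$ with $w_Iw_I^*=p$ and $w_I^*w_I=p'$.
\end{lem}

\begin{proof}
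Write $pMp=pN_Ip*C_1$ with $C_1=v(Ap)v^*$. Put $C_2=Bp'$, $B_I=\C p'\oplus B(1-p')$ and $K=N_I*B_I\subset P$. The algebra $N_I$ is diffuse, as it contains $Y$. So $K$ is a factor by (F1), and there is $w\in K$ with $w^*w=p'$ and $ww^*=p$.

Consider a product $c_1k_1c_2\cdots k_{m-1}c_m$, where each $c_l$ lies in $C_1^\circ$ or $C_2^\circ$ and each $k_l$ lies in $K$. Assume that $\tau(pk_l)=0$ whenever both neighbours of $k_l$ come from $C_1$, and that $\tau(p'k_l)=0$ whenever both come from $C_2$. We claim that this product is orthogonal to $K$.

By approximation we may expand each $k_l$ in reduced words in $N_I$ and $B_I$. Merge adjacent factors that lie in $M$, and adjacent factors that lie in $B$. A merged letter from $M$ containing some $c_l$ has the form $n_0cn_1\cdots cn_j$, with $n_i\in N_I$ and $\tau(pn_i)=0$ for $0<i<j$. It is orthogonal to $N_I$, because $C_1$ is free from $pN_Ip$. A merged letter from $B$ containing some $c_l$ lies in $C_2^\circ$ (possibly it is zero), so it is orthogonal to $B_I$. We thus obtain a combination of reduced words in $M*B$, each having a letter orthogonal to $N_I$ or to $B_I$. Such words are orthogonal to $K$, which proves the claim.

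The claim shows that $pKp$, $C_1$ and $wC_2w^*$ are free in $pPp$. They generate $pPp$, because $K$, $C_1$ and $C_2$ generate $P$. The generators $vXv^*$ of $C_1$ and $wZw^*$ of $wC_2w^*$ have the same law. So there is an automorphism of $pPp$ exchanging them and fixing $pKp$. Extend it by (F2) to an automorphism $\alpha_I$ of $P$ fixing $K$, and put $w_I=\alpha_I(v)^*w$.
\end{proof}

Let $\mathcal I$ be a finite family of disjoint free intervals, and let $\alpha$ be the composition of the $\alpha_I$, $I\in\mathcal I$, in some order. Then $\alpha$ fixes $Y$, the projections $1_I(X)$, and the part of $X$ outside these intervals. It maps $1_I(X)X$ to an element of the same corner with spectrum in $\overline I$. The same holds for $Z$. Therefore
\begin{equation}\label{Eqn=Small}
\|\alpha(X)-X\|\le\max_{I\in\mathcal I}|I|,\qquad\|\alpha(Z)-Z\|\le\max_{I\in\mathcal I}|I|.
\end{equation}

The group $\operatorname{Aut}(P)$ is Polish for the topology of pointwise convergence in $\|\cdot\|_2$; fix a complete metric on it. We choose families $\mathcal I_1,\mathcal I_2,\dots$ inductively, with associated automorphisms $\alpha_1,\alpha_2,\dots$. Let $O_m$ be the complement of the closures of the intervals chosen before step $m$. By Theorem \ref{Thm=Intervals} \eqref{Item=Cover}, we can choose $\mathcal I_m$ inside $O_m$, covering at least a quarter of its measure, and with arbitrarily short intervals. Since $X$, $Y$ and $Z$ generate $P$, estimate \eqref{Eqn=Small} lets us arrange that $\alpha_1\cdots\alpha_m$ is within $2^{-m}$ of $\alpha_1\cdots\alpha_{m-1}$. Let $\theta_X\in\operatorname{Aut}(P)$ be the limit of these products. It fixes $Y$.

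The chosen intervals cover $\mu$-almost all of $\R$. Let $I$ be one of them, with projections $p$ and $p'$. Every factor of $\theta_X$ other than $\alpha_I$ fixes $p$, $p'$, $pX$ and $p'Z$. Hence $\theta_X(pX)=u_IZu_I^*$, where $u_I$ is the image of $w_I$ under the finitely many factors to the left of $\alpha_I$. Moreover $u_Iu_I^*=p$ and $u_I^*u_I=p'$. Thus $u=\sum_Iu_I$ is a unitary, and $\theta_X(X)=uZu^*$.

Apply this with $X=X_i$ and $Z=Z_i$, and extend the resulting automorphism to $\widetilde M$ by letting it fix $Z_j$ for $j\neq i$. We obtain automorphisms $\theta_i$ with $\theta_i(X_i)\sim Z_i$ that fix $X_j$ and $Z_j$ for $j\neq i$. The product $\theta=\theta_1\cdots\theta_n$ has the required property. \qed

\subsection{Proof of Theorem \ref{Thm=Main} part \eqref{Item=Absorb}}
Here we use the following theorem.

\begin{thm}[\cite{OAI}]\label{Thm=FGF}
The factors $\VN(\F_r)$, $r=2,3,\dots$, are mutually isomorphic.
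\end{thm}

By part \eqref{Item=Stable} and (F1), $W^*(X_1)$ is a masa in $\widetilde M$, and hence in $M$. Apply Section \ref{Sect=Intervals} with $X=X_2$. Let $I$ be a free interval with $\mu(I)=1/k$, and write $N=N_I$ and $pMp=pNp*C$ with $C=v(Ap)v^*$.

A central projection of $N$ or of $M$ commutes with $X_1$, so it lies in $W^*(X_1)$. It also commutes with $p$, so it is trivial by Lemma \ref{Lem=Basic} \eqref{Item=Position}. Thus $N$ and $M$ are ${\rm II}_1$ factors.

We now cut $C$ into pieces and move them into one corner, in the spirit of \cite{BDH}. Write $p=p_1+p_2+p_3$ with projections $p_l\in C$ of equal trace, and let $D$ be their span. The algebra $K=pNp*D$ is a factor by (F1). Choose a projection $e\in pNp$ with $\tau(e)=1/(3k)$, and elements $w_l\in K$ with $w_l^*w_l=p_l$ and $w_lw_l^*=e$. Put $C_l=w_lCw_l^*$.

The algebras $K$ and $C$ are free with amalgamation over $D$. Moreover $E_D(w_l^*xw_j)=0$ for $x\in eKe$ if $l\neq j$ or $\tau(x)=0$. It follows that $eKe$, $C_1$, $C_2$, $C_3$ are free, and they generate $eMe$. By (F3),
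\[
\begin{split}
eMe&=eNe*C_1*C_2*C_3*\VN(\F_6),\\
e\widetilde Me&=eMe*\VN(\F_{9k^2n})=eNe*C_1*C_2*C_3*\VN(\F_{6+9k^2n}).
\end{split}
\]
Theorem \ref{Thm=FGF} gives an isomorphism $eMe\to e\widetilde Me$ that is the identity on $eNe$ and on each $C_l$. By (F2) it extends to an isomorphism $\Theta:M\to\widetilde M$ that is the identity on $N$. In particular $\Theta(X_j)=X_j$ for $j\neq2$.

Finally put $t_l=w_lv$. The projections $t_l^*t_l$ commute with $X_2$ and have sum $p$. The elements $t_lX_2t_l^*\in C_l$ and $t_lt_l^*=e$ are fixed by $\Theta$. So $u=(1-p)+\sum_l\Theta(t_l)^*t_l$ is a unitary with $\Theta(X_2)=uX_2u^*$. \qed

\subsection{Consequences of Theorem \ref{Thm=Main}}
Let $M$ be generated by a Gibbs tuple with $n\geq2$. By Proposition \ref{Prop=Gaussian} this includes all the algebras $\Gamma_Q$. For $c\in\R^n\setminus\{0\}$ put
\[
A_c=W^*(c_1X_1+\dots+c_nX_n).
\]
For constant $Q$ these are exactly the generator masas studied in \cite{CSW}.

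\begin{cor}\label{Cor=Masas}
The following hold:
\begin{enumerate}
\item Each inclusion $A_c\subset M$ is isomorphic to $\VN(\Z)\subset\VN(\Z)*M$. In particular any two of the $A_c$ are conjugate by an automorphism of $M$. If $M$ is a free group factor, the inclusion is that of the usual generator masa.
\item $A_c$ is a singular masa, and the $A_c$-bimodule $L^2(M)\ominus L^2(A_c)$ is an infinite multiple of the coarse bimodule. So its Puk\'anszky invariant is $\{\infty\}$. Moreover $A_c$ is maximal amenable, and it contains every amenable subalgebra that meets it in a diffuse subalgebra.
\item If $c$ and $c'$ are not proportional, then $L^2(M)$ is a multiple of the coarse $A_c$--$A_{c'}$-bimodule.
\end{enumerate}
\end{cor}

\begin{proof}
Extend $c$, or the pair $c,c'$, to a basis of $\R^n$, and apply Theorem \ref{Thm=Main} to the corresponding Gibbs tuple. Then $A_c$ has a free complement isomorphic to $M*\VN(\F_{n-1})$. As $M\cong M*\VN(\F_n)$, Theorem \ref{Thm=FGF} shows that this complement is isomorphic to $M$. This proves (1). The bimodule statements in (2) and (3) are read off from reduced words. Amenable absorption for a diffuse amenable free component is proved in \cite{Hou}, extending \cite{Popa}.
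\end{proof}

Taking $c=(1,\dots,1)$ answers the questions at the end of \cite{CSW}.

\begin{cor}
Let $2\le n<\infty$ and $\max|q_{ij}|<1$. The radial subalgebra $W^*(X_1+\dots+X_n)$ is a freely complemented masa in $\Gamma_Q$, and for each $i$ there is an automorphism of $\Gamma_Q$ that carries it onto $W^*(X_i)$.
\end{cor}

\begin{rmk}\label{Rmk=Dependence}
Theorem \ref{Thm=FGF} is not used in part \eqref{Item=Stable} of Theorem \ref{Thm=Main}. That part alone shows that each $A_c$ is a singular, maximal amenable masa, that $L^2(M)\ominus L^2(A_c)$ embeds in a multiple of the coarse bimodule, and that $A_c$ and $A_{c'}$ are not unitarily conjugate for non-proportional $c,c'$. Theorem \ref{Thm=FGF} serves to move the free complement from $\widetilde M$ into $M$.
\end{rmk}

\begin{rmk}
Finiteness of $n$ enters through Proposition \ref{Prop=Gaussian}, and we make no claim about infinitely many generators. The method also treats one variable at a time. Is $W^*(X_1,\dots,X_m)$ freely complemented in $\Gamma_Q$ for $2\le m<n$?
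\end{rmk}

\end{document}
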